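\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\heta}{\hat{\eta}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sf}{\operatorname{sf}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\pt}{\partial}
\newcommand{\sub}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}

\title{Higher Spectral Flow and $\heta$-Forms:\\ A Proof by Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Dai and Zhang which expresses the Chern character of the higher spectral flow by $\heta$-forms and a local term. After a vector bundle of finite rank is added, a change of spectral section is realized by a rotation through invertible operators. The formula then follows from the usual transgression identity and one Gaussian integral. No index theorem and no analysis of eigenvalues crossing zero is needed.
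\end{abstract}

\section*{Introduction}

Along a curve of Dirac type operators the reduced $\eta$ invariant changes by the integral of a local quantity and by an integer, the spectral flow \cite{APS}. Dai and Zhang \cite{DZ} extended this to curves of families over a compact manifold $B$. The $\eta$ invariant becomes the $\heta$-form of Bismut-Cheeger \cite{BC}, adapted to spectral sections by Melrose-Piazza \cite{MP}. The integer becomes an element of $K(B)$, the higher spectral flow.

The purpose of this paper is to give a simpler proof of their formula \cite[Theorems 0.1 and 2.12]{DZ}. The terms in it are defined in Sections 1 and 2.

\begin{theo}[Dai-Zhang]\label{main}
Let $D_u$, $0\le u\le 1$, be a smooth curve of $B$-families of Dirac type operators, and $\bB_t(u)$ any smooth curve of superconnections as in (\ref{B}) associated to $D_u$. For $i=0,1$, let $Q_i$ be a spectral section of $D_i$, and form $\heta(D_i,Q_i)$ with $\bB_t(i)$. Then in $H^*(B)$,
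\begin{equation}\label{formula}
\ch\big(\Sf\{(D_0,Q_0),(D_1,Q_1)\}\big)
=\heta(D_1,Q_1)-\heta(D_0,Q_0)-\frac{1}{\sqrt\pi}\int_0^1a_0(u)\,du ,
\end{equation}
where $a_0(u)$ is the local form (\ref{a0}).
\end{theo}

The local term comes from a routine transgression. The difficulty lies in the case of a constant curve, which is the following jump formula.

\begin{theo}\label{jump}
For two spectral sections $P$, $Q$ of one family $D$, and any superconnection (\ref{B}) associated to $D$,
\[
\heta(D,Q)-\heta(D,P)=\ch[Q-P]\quad\mbox{in } H^*(B).
\]
\end{theo}

Dai and Zhang reduce this to the case of the Bismut superconnection, which they quote from the $b$-calculus index theory of \cite{MP}. The introduction of \cite{S} explains how that case follows from the family index theorem for manifolds with boundary and the relative index theorem. One can also argue directly with heat kernels, deforming one perturbation of $D$ into another; see the work of Liu \cite{L1,L2}, which includes equivariant versions. But such a deformation has to meet non-invertible operators. One must then find the large time limit of the heat trace while eigenvalues reach zero (compare \cite{W}).

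Our proof uses invertible operators only. It is enough to compare two nested spectral sections, which differ by a bundle $V$ of finite rank. We represent them by invertible operators $T'\oplus(-1_V)$ and $T'\oplus 1_V$. Now add a second copy of $V$. The path
\[
T'\oplus\begin{pmatrix}-\cos\theta&\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad 0\le\theta\le\pi,
\]
reverses the sign on both copies and stays invertible, so the $\heta$-form does not change along it. The added copy contributes $\frac12\ch(V)$ at one end and $-\frac12\ch(V)$ at the other. Hence the jump is $\ch(V)$. The only large time estimate needed is the exponential decay that makes the $\heta$-form converge in the first place. The Bismut superconnection plays no part.

The ingredients are not new. The rotation is the familiar one from $K$-theory. Bundles of finite rank are adjoined to Dirac families in the study of $\heta$-forms in \cite{FL,H}, and are treated as families with zero dimensional fibers in \cite{BS}. Lemma \ref{model} is a variant of a construction in \cite{MP}. Proposition \ref{var} is \cite[Theorem 2.10]{DZ} with an added bundle, and we prove it by the same standard method \cite{Q,BC}. Our contribution is the observation that this proposition, applied to the rotation, already gives Theorem \ref{jump}.

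From \cite{MP} we take only the two existence statements that are needed to define the left side of (\ref{formula}). Beyond them we use basic elliptic theory, Duhamel's formula and the small time expansion of the heat kernel.

The paper has three sections. Section 1 defines the higher spectral flow and attaches an explicit invertible operator to each spectral section. Section 2 defines the $\heta$-forms and computes their variation. Section 3 contains the rotation and the proofs of the two theorems.

\section{Spectral sections and invertible operators}

We recall the definitions in a). In b) we construct the operators to be rotated.

\sub{a). The higher spectral flow}

Let $\pi:X\to B$ be a smooth fibration over a compact manifold, with closed fibers $Z$ of odd dimension. Fix a metric and a spin structure on $TZ$, and a Hermitian bundle $E$ over $X$ with a Hermitian connection. Let $H$ be the bundle over $B$ with fibers $H_b=C^\infty(Z_b,S(TZ)\otimes E)$, carrying the $L^2$ inner product. All families and curves below are smooth.

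A {\em $B$-family of Dirac type operators} is a family $D$ of self-adjoint first order differential operators on the $H_b$ with the principal symbol of the twisted Dirac operator. A {\em spectral section} of $D$ is a family $P$ of self-adjoint pseudodifferential projections such that, for some $r\ge1$ and all $b$,
\begin{equation}\label{ss}
D_bv=\lambda v\quad\Longrightarrow\quad P_bv=v\ \mbox{ if }\lambda>r,\qquad P_bv=0\ \mbox{ if }\lambda<-r .
\end{equation}
We write $P\le R$ if $\im P\subset\im R$. In that case $\im(R-P)$ is a vector bundle of finite rank (see Lemma \ref{model}), and $[R-P]$ denotes its class in $K(B)$.

The definition of the higher spectral flow rests on two facts from \cite{MP}. First, any two spectral sections $P$, $Q$ of $D$ admit a spectral section $R$ with $P\le R$ and $Q\le R$. One puts
\begin{equation}\label{diff}
[Q-P]=[R-P]-[R-Q].
\end{equation}
Second, a family has a spectral section exactly when its index in $K^1$ of the base vanishes. So if $D_u$ is a curve of $B$-families and $D_0$ has a spectral section, then the total family over $B\times[0,1]$ has one, say $\{P_u\}$.

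\begin{defn}[\cite{DZ}]
For spectral sections $Q_0$ of $D_0$ and $Q_1$ of $D_1$,
\begin{equation}\label{sf}
\Sf\{(D_0,Q_0),(D_1,Q_1)\}=[Q_1-P_1]-[Q_0-P_0]\in K(B).
\end{equation}
\end{defn}

These classes do not depend on $R$ or $\{P_u\}$. We shall not need this, since our proof works for any choices.

\sub{b). The operator attached to a spectral section}

Given $r$ as in (\ref{ss}), choose $\chi\in C_c^\infty(\mathbb R,[0,1])$ equal to $1$ on $[-r,r]$, and set
\begin{equation}\label{TP}
T_P=(1-\chi(D))D+\chi(D)(2P-1).
\end{equation}

\begin{lem}\label{model}
1). The operator $T_P$ is self-adjoint and invertible, and its positive spectral projection is $P$. The difference $T_P-D$ is a smooth family of smoothing operators.

2). Let $P\le R$, and use the same $r$ and $\chi$ for both. Then $R-P$ is a smooth family of smoothing projections, onto a subbundle $V\subset H$ of finite rank. On $H=V^\perp\oplus V$,
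\[
T_P=T'\oplus(-1),\qquad T_R=T'\oplus 1,
\]
with the same invertible operator $T'$.
\end{lem}

\begin{proof}
We first note that $\chi(D)$ is a smooth family of smoothing operators. Indeed, near a given point of $B$ choose $a$ with ${\rm supp}\,\chi\subset(-a,a)$ and $\pm a$ outside the spectrum. The Riesz projection for $(-a,a)$ is a smooth family of smoothing operators of finite rank. On its image $D$ is a smooth family of Hermitian matrices, and $\chi(D)$ is $\chi$ of these matrices, extended by zero. It follows that $T_P-D=\chi(D)(2P-1-D)$ is also a smooth smoothing family.

Fix $b$, and let $M$ be the sum of the eigenspaces of $D_b$ with $|\lambda|\le r$. By (\ref{ss}), $P$ preserves $M^\perp$, and so it preserves $M$. On $M$ we have $\chi(D)=1$ and $T_P=2P-1$. On an eigenspace with $|\lambda|>r$, the operator $T_P$ is the scalar $(1-\chi(\lambda))\lambda+\chi(\lambda)\,{\rm sgn}\,\lambda$. This has the sign of $\lambda$ and modulus at least $1$, which proves 1).

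For 2), $P$ and $R$ agree on $M^\perp$, so $V\subset M$. Hence $R-P=\chi(D)(R-P)$ is a smooth family of smoothing projections, and $T_R-T_P=2(R-P)$. Finally $T_P=2P-1=-1$ on $V$. Being self-adjoint, $T_P$ preserves $V^\perp$, and $T_R$ agrees with it there.
\end{proof}

\section{$\heta$-forms and their variation}

In a) we fix the superconnection formalism. In b) we define the $\heta$-forms, allowing a bundle of finite rank to be added to $H$. In c) we prove the variation formula.

We write $\omega\equiv\omega'$ for smooth forms on $B$ whose difference is exact. By de Rham's theorem, this holds if and only if they have the same integral over every smooth cycle.

\sub{a). Superconnections}

Following Quillen \cite{Q}, let $\sigma$ be an odd variable with $\sigma^2=1$. It anticommutes with odd forms on $B$ and commutes with operators on the fibers. For forms $K$, $K'$ with values in smoothing operators, put $\Tr_\sigma(K+K'\sigma)=\Tr K'$. This trace vanishes on supercommutators. On odd elements it is the trace $\Tr^{\rm even}$ of \cite{BC,DZ}, where $\sigma$ is absorbed in the grading of the Clifford algebra. As in \cite{DZ}, the Chern character form of a connection is $\ch(\nabla^W)=\Tr\exp(-(\nabla^W)^2)$, without factors of $2\pi\sqrt{-1}$.

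A horizontal distribution on $X$ and a connection on $S(TZ)\otimes E$ give a connection $\nabla$ on $H$. The superconnections associated to $D$ are
\begin{equation}\label{B}
\bB_t=\nabla+\sqrt t\,D\sigma+\sum_{i=1}^{\dim B}t^{\frac{1-i}2}\,C_i\,\sigma^{i+1},\qquad t>0,
\end{equation}
where $C_i$ is an arbitrary section of $\pi^*\Lambda^iT^*B\otimes{\rm End}(S(TZ)\otimes E)$. In a curve $\bB_t(u)$, both $D$ and the $C_i$ may depend on $u$.

Let $W$ be a Hermitian bundle of finite rank over $B$, possibly zero, with a connection $\nabla^W$. We regard $H_b\oplus W_b$ as the space of sections of a bundle over $Z_b\sqcup\{\mbox{point}\}$. This gives a meaning to Sobolev norms and smoothing operators on $H\oplus W$.

\begin{defn}
A family $T$ on $H\oplus W$ is {\em admissible} if it is self-adjoint and invertible, and $A=T-(D\oplus0)$ is a smooth family of smoothing operators.
\end{defn}

For $W=0$ this covers the perturbations of \cite{MP,DZ}, since a pseudodifferential operator of finite rank is smoothing. Choose a smooth function $\rho$ with $\rho(t)=0$ for $t\le2$ and $\rho(t)=1$ for $t\ge8$. For admissible $T$, set
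\begin{equation}\label{A}
\bA_t=(\bB_t\oplus\nabla^W)+\sqrt t\,\rho(t)A\sigma .
\end{equation}

\sub{b). Definition of the $\heta$-forms}

Let $\bB_t$, $T$ and $\rho$ depend smoothly on $u\in[0,1]$, with $T$ admissible for every $u$ and with $(W,\nabla^W)$ fixed. Put
\[
\alpha=\Tr_\sigma\big[(\pt_t\bA_t)\,e^{-\bA_t^2}\big],\qquad
\beta=\Tr_\sigma\big[(\pt_u\bA_t)\,e^{-\bA_t^2}\big].
\]
The following standard estimates are all the analysis we need.

\begin{lem}\label{est}
The forms $\alpha$, $\beta$ are smooth in $(b,t,u)$. They decay exponentially as $t\to\infty$. As $t\to0$ they have asymptotic expansions in powers of $t^{1/2}$, with finitely many negative powers. Both statements hold uniformly in $u$, with all derivatives along $B$.
\end{lem}

\begin{proof}
Put $T_t=(D\oplus0)+\rho(t)A$. Then $\bA_t^2=tT_t^2+N_t$, where $N_t$ has positive form degree and its coefficients are fiberwise operators of order at most one. The heat operator is therefore a finite sum of integrals over the standard simplices:
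\[
e^{-\bA_t^2}=\sum_{k=0}^{\dim B}(-1)^k\int_{\Delta_k}
e^{-s_0tT_t^2}N_t\,e^{-s_1tT_t^2}\cdots N_t\,e^{-s_ktT_t^2}\,ds .
\]
By ellipticity, $\|(1+T_t^2)^{m/2}v\|$ is equivalent to the Sobolev norm of order $m$, uniformly in the parameters. So by the spectral theorem the heat factors are uniformly bounded on every Sobolev space.

In each product some $s_j$ is at least $1/(k+1)$. That factor is smoothing, and hence so is the product. For $t\ge8$ we have $T_t=T$, and $T^2$ has a positive lower bound by compactness. The norm of that factor between any two Sobolev spaces is then $O(e^{-ct})$ for some $c>0$, while $N_t$, $\pt_t\bA_t$ and $\pt_u\bA_t$ grow at most polynomially. This proves the decay. By Duhamel's formula, differentiation in a parameter produces products of the same kind, with further heat factors and further operators of finite order. This gives smoothness, and the decay of the derivatives.

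For $t<2$ we have $\bA_t=\bB_t\oplus\nabla^W$, and $W$ contributes nothing to $\alpha$ or $\beta$. If $\delta_t$ multiplies $i$-forms by $t^{-i/2}$, then $\bB_t=\sqrt t\,\delta_t\bB_1\delta_t^{-1}$ and $e^{-\bB_t^2}=\delta_te^{-t\bB_1^2}\delta_t^{-1}$. Here $\bB_1^2$ is a family of generalized Laplacians on the fibers. For such a family and any family $L$ of differential operators, the kernel of $Le^{-t\bB_1^2}$ on the diagonal has an expansion in powers of $t^{1/2}$. Its coefficients are local, and it may be differentiated in the parameters \cite[Chapter 2]{BGV}. This gives the expansions.
\end{proof}

By the lemma, the integral
\begin{equation}\label{etas}
\heta(s)=\frac1{\sqrt\pi}\int_0^\infty t^{s/2}\,\alpha\,dt
\end{equation}
converges for ${\rm Re}\,s\gg0$ and continues meromorphically to $\mathbb C$, with at most simple poles.

\begin{defn}
The form $\heta(\bB,T)$ is the constant term in the Laurent expansion of $\heta(s)$ at $s=0$.
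\end{defn}

For $W=0$ this is \cite[Definition 2.5]{DZ}. The local form in Theorem \ref{main} is
\begin{equation}\label{a0}
a_0(u)=\mbox{the coefficient of $t^0$ in }-\Tr_\sigma\big[(\pt_u\bB_t)\,e^{-\bB_t^2}\big]\mbox{ as }t\to0 .
\end{equation}
By Duhamel's formula the expression being expanded equals $\pt_\tau|_{\tau=0}\Tr_\sigma[\exp(-\bB_t^2-\tau\pt_u\bB_t)]$. So $a_0(u)$ is the form defined in \cite[(2.22)]{DZ}.

\sub{c). The variation formula}

\begin{prop}\label{var}
For a curve of data as in b),
\[
\heta(\bB(1),T(1))-\heta(\bB(0),T(0))\equiv\frac1{\sqrt\pi}\int_0^1a_0(u)\,du .
\]
In particular, if $\bB_t$ does not depend on $u$, the two $\heta$-forms agree modulo exact forms.
\end{prop}

\begin{proof}
Over $B\times(0,\infty)\times[0,1]$ consider the superconnection $\tilde\bA=\bA_t+dt\,\pt_t+du\,\pt_u$. Its square is $\bA_t^2+dt\,\pt_t\bA_t+du\,\pt_u\bA_t$. By Duhamel's formula,
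\[
\Tr_\sigma e^{-\tilde\bA^2}=\gamma-dt\wedge\alpha-du\wedge\beta+dt\wedge du\wedge\kappa,
\]
where $\gamma$ and $\kappa$ contain neither $dt$ nor $du$. This form is closed, because its differential is $\Tr_\sigma[\tilde\bA,e^{-\tilde\bA^2}]=0$. The $dt\wedge du$ component of that equation is
\[
\pt_u\alpha-\pt_t\beta=-d_B\kappa .
\]

Let $\Gamma$ be a smooth cycle in $B$, and put $h(t)=\int_0^1\!\int_\Gamma\beta\,du$. Integrating over $\Gamma$ and over $u$ gives $\int_\Gamma(\alpha|_{u=1}-\alpha|_{u=0})=h'(t)$. For ${\rm Re}\,s\gg0$, Lemma \ref{est} allows an integration by parts without boundary terms:
\[
\sqrt\pi\int_\Gamma\big(\heta(s)|_{u=1}-\heta(s)|_{u=0}\big)
=\int_0^\infty t^{s/2}h'(t)\,dt=-\frac s2\int_0^\infty t^{s/2-1}h(t)\,dt .
\]
The last expression continues holomorphically to $s=0$. Its value there is minus the coefficient of $t^0$ in $h(t)$. Since $\beta=\Tr_\sigma[(\pt_u\bB_t)e^{-\bB_t^2}]$ for $t<2$, that value is $\int_\Gamma\int_0^1a_0(u)\,du$. As $\Gamma$ is arbitrary, the proposition follows.
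\end{proof}

\begin{coro}\label{indep}
Let $W=0$ and fix $\bB_t$. Modulo exact forms, $\heta(\bB,T)$ depends only on the positive spectral projection of $T$, and not on $\rho$.
\end{coro}

\begin{proof}
If $T_0$ and $T_1$ have the same positive spectral projection $P$, then
\[
(2P-1)\big((1-u)T_0+uT_1\big)=(1-u)|T_0|+u|T_1|
\]
is strictly positive. So the segment from $T_0$ to $T_1$ is admissible. Apply Proposition \ref{var} to it, interpolating the cut-off functions linearly as well.
\end{proof}

\begin{defn}
For a spectral section $P$ of $D$, we let $\heta(D,P)$ be the class of $\heta(\bB,T)$ modulo exact forms, where $T$ is any admissible family on $H$ with positive spectral projection $P$.
\end{defn}

This is the $\heta$-form of \cite[Definition 2.8]{DZ}. By Lemma \ref{model}, we may compute it with $T=T_P$.

\section{The Chern character of the higher spectral flow}

In a) we compute the contribution of an added bundle. In b) we carry out the rotation, and in c) we conclude.

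\sub{a). A Gaussian integral}

\begin{lem}\label{gauss}
If $T$ is admissible on $H$, then on $H\oplus W$,
\[
\heta\big(\bB,T\oplus(\pm1)\big)=\heta(\bB,T)\pm\tfrac12\ch(\nabla^W).
\]
\end{lem}

\begin{proof}
The superconnection (\ref{A}) is a direct sum. Its second summand is $\nabla^W\pm f(t)\sigma$ with $f(t)=\sqrt t\,\rho(t)$, and has square $(\nabla^W)^2+f^2$. So it adds $\pm f'e^{-f^2}\ch(\nabla^W)$ to $\alpha$. This term vanishes for $t\le2$, so we may put $s=0$ in its contribution to (\ref{etas}). Since $f$ runs from $0$ to $\infty$,
\[
\frac1{\sqrt\pi}\int_0^\infty f'e^{-f^2}dt=\frac1{\sqrt\pi}\int_0^\infty e^{-x^2}dx=\frac12 .\qedhere
\]
\end{proof}

\sub{b). The rotation}

\begin{proof}[Proof of Theorem \ref{jump}]
First let $P\le R$, and take $V$ and $T'$ from Lemma \ref{model}. Let $W$ be a second copy of $V$, with any connection. On $H\oplus W=V^\perp\oplus V\oplus V$ set
\[
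T(\theta)=T'\oplus\begin{pmatrix}-\cos\theta&\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad0\le\theta\le\pi .
\]
The matrix is self-adjoint with square $1$, so $T(\theta)$ is self-adjoint and invertible. Moreover $T(\theta)$ differs from $T_P\oplus0$ by an endomorphism of $V\oplus V$, which is a smooth family of smoothing operators. Thus $T(\theta)$ is an admissible curve. Its end points are
\[
T(0)=T_P\oplus1,\qquad T(\pi)=T_R\oplus(-1).
\]
We apply Proposition \ref{var} with $\theta=\pi u$ and $\bB_t$ fixed, and evaluate both ends by Lemma \ref{gauss}. The result is
\[
\heta(D,P)+\tfrac12\ch(\nabla^W)\equiv\heta(D,R)-\tfrac12\ch(\nabla^W).
\]
Since $[W]=[R-P]$, this says that $\heta(D,R)-\heta(D,P)=\ch[R-P]$.

For general $P$ and $Q$, take $R$ as in (\ref{diff}), and subtract the identity for $Q\le R$ from the identity for $P\le R$.
\end{proof}

\begin{rem}
The rotation need not be compatible with $\nabla$ or with the $C_i$. It enters (\ref{A}) only through the term $\sqrt t\,\rho(t)A\sigma$, which vanishes for small $t$. This is why all superconnections (\ref{B}) are treated at once.
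\end{rem}

\sub{c). Proof of the formula}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\{P_u\}$ be the total spectral section in (\ref{sf}). Lemma \ref{model}, applied over $B\times[0,1]$, gives a smooth admissible curve $T_{P_u}$. By Proposition \ref{var} with $W=0$,
\[
\heta(D_1,P_1)-\heta(D_0,P_0)\equiv\frac1{\sqrt\pi}\int_0^1a_0(u)\,du .
\]
By Theorem \ref{jump},
\[
\ch[Q_i-P_i]\equiv\heta(D_i,Q_i)-\heta(D_i,P_i),\qquad i=0,1 .
\]
Substituting these three relations in (\ref{sf}) shows that the two sides of (\ref{formula}) differ by an exact form. In particular the right side is closed, and (\ref{formula}) holds in $H^*(B)$.
\end{proof}

\end{document}
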